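\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\L{{\cal L}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\la{\lambda}
\def\La{\Lambda}
\def\phi{\varphi}
\def\lan{\langle}
\def\ran{\rangle}
\def\lf{\lfloor}
\def\rf{\rfloor}
\def\sgn{\operatorname{sgn}}
\def\tr{\operatorname{tr}}

\title{\huge Mirror extensions and holomorphic nets of arbitrary central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find all $N$ and $k$ for which the product of $SU(N)_k$ with level one nets
$SU(m)_1$ and $Spin(s)_1$ can have a holomorphic extension, and we determine
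which products do. Apart from the series $k=1,N-2,N,N+2$, the only solutions are
$\{N,k\}=\{2,10\},\{3,9\},\{4,8\},\{3,21\}$. The three nets of central charge
$24$ which Xu built from mirror extensions belong to the first three. The list
does not change if the level one nets are replaced by any completely rational
net with integer $\mu$-index.\par
MSC: 81T40, 81R15, 17B69.
\end{abstract}

\section{Introduction}
A basic source of holomorphic conformal field theories is the extension of
products of loop group theories. For central charge $24$ the candidates were
listed by Schellekens \cite{Sch}. In \cite{X} Xu used mirror extensions
\cite{Xm} to construct holomorphic nets extending
\begin{equation}\label{three}
\begin{gathered}
SU(10)_2\times SU(5)_1\times Spin(7)_1,\qquad SU(9)_3\times SU(3)_1^2,\\
SU(8)_4\times SU(2)_1^3 .
\end{gathered}
\end{equation}
The whole of Schellekens's list has since been realized by conformal nets
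\cite{CGGH}. Each product in (\ref{three}) consists of one net $SU(N)_k$ and some
level one nets, and one may ask which products of this form have a holomorphic
extension when the central charge is not restricted. This is part of the question
in \cite{DMNO} about relations among the Witt classes of loop group categories.
For $N=2$ see \cite{DNO}. For small $N$ or $k$ an answer can be read off from the
classification of all local extensions of $SU(N)_k$, which is given for
$\min(N,k)\le5$ in \cite{G} and is described for $N\le7$ in \cite{EG}. By
\cite{G} there are only simple current extensions once $k$ exceeds a bound of
roughly cubic order in $N$. For a related result in all ranks, see \cite{EK}.

In this paper we answer the question for all $N$ and $k$, with no exceptions left
open (Th.~\ref{main}). A product of the above form can have a holomorphic
extension only if $k\in\{1,N-2,N,N+2\}$ or $\{N,k\}$ is one of $\{2,10\}$,
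$\{3,9\}$, $\{4,8\}$, $\{3,21\}$. In these cases it has one exactly when its
central charge is divisible by $8$ and an explicit quadratic form is rationally a
sum of squares. Thus the three mirror extensions used in \cite{X} have exactly one
companion, at $SU(21)_3$, and every other case comes from a conformal inclusion or
has level one.

The existence half combines known conformal inclusions with the Witt group of
\cite{DMNO,DNO}. The new part is that no other $(N,k)$ occurs. We start from the
Galois parity rule of \cite{CG,RTW}, whose vacuum case is the Witt signature of
\cite{NRWZ}. We then restrict the modular invariant to self-conjugate weights and
reduce it modulo $2$, as in the Brauer construction for an involution. The parity
rule and part of the modular group now act on an exterior power of a small space,
and this reduces the problem to elementary statements about arcs on a circle.
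Three pairs, $(7,17)$, $(9,15)$ and $(10,20)$, are excluded by exhibiting a field
of weight one or two which cannot exist. The classification in \cite{G} is used
only for the pair $(5,19)$. No computer calculation is needed.

Section 2 contains the preliminaries and the reduction modulo $2$. In Section 3 we
construct the extensions, exclude all other cases, and collect the results in the
main theorem. We close with a conjecture on tensor powers.

\section{Preliminaries}
We write $e(x)=e^{2\pi ix}$. For $x\in{\mathbb R}/\Z$, $\|x\|$ is the distance to
$0$.

\subsection{Extensions and the Witt group}\label{witt}
All nets are completely rational conformal nets, and all extensions are local and
irreducible. The representations of a net $\A$ form a unitary modular category of
dimension $\mu_\A$ \cite{KLM}. Extensions $\B$ of $\A$ correspond to connected
\'etale algebras in this category, and the representations of $\B$ are the local
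modules \cite{LR,BKL,CGGH}. So $\B$ is maximal exactly when its category is
completely anisotropic.

Let $[\A]$ be the class of the category of $\A$ in the Witt group \cite{DMNO},
written additively. It is unchanged by extension, it determines the central charge
modulo $8$, and it contains a unique completely anisotropic category. Hence $\A$
has a holomorphic extension if and only if $[\A]=0$, and then every maximal
extension of $\A$ is holomorphic. The classes $[Spin(s)_1]$ form a cyclic group
$W_{Ising}$ of order $16$, on which the central charge modulo $8$ is injective
(\S6.4 of \cite{DMNO}).

Call a Witt class {\it integral} if it contains a unitary modular category of
integer dimension. The integral classes form a subgroup. Integrality of the
dimension passes to quotient categories and fusion subcategories, and it implies
that $d_\tau^2\in\Z$ for all simple objects $\tau$ (\S8 of \cite{ENO}). So $[\A]$
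is integral if and only if the maximal extensions of $\A$ have integer
$\mu$-index.

\subsection{The nets $SU(N)_k$}
Put $n=N+k$ and $a=\lf N/2\rf$. The central charge is
$c=N^2-1-N(N^2-1)/n$. The sectors are labelled by the level $k$ weights $\la$,
with $0$ the vacuum, and the modular data are those of Kac and Peterson
\cite{W,Xjw}. For $\ell$ prime to $2n$ put
$$
\Pi_\la(\ell)=\sgn\prod_{\alpha>0}\sin\frac{\pi\ell(\la+\rho,\alpha)}{n}.
$$
Let $\sigma$ be a Galois automorphism raising the $8n$-th roots of unity to the
power $\ell$. The sign of $\sigma(S_{0\la})$ is $\Pi_\la(\ell)$ times a quadratic
character of $\sigma$ which does not depend on $\la$.

Let $\B$ be an extension, with branching coefficients $b_{\tau\la}$, and let
$Z=b^Tb$. The matrix $b$ intertwines the modular data of the two nets \cite{BE}.
So $Z$ commutes with $S$ and $T$, and $Z_{0\la}$ is the multiplicity of $\la$ in
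the spectrum of $\B$. The {\it parity rule} \cite{CG} says that if
$b_{\tau\la}\ne0$, then $\sigma(S^\B_{0\tau})$ and $\sigma(S_{0\la})$ have the
same sign. In particular $Z_{\la\mu}\neq0$ implies $\Pi_\la=\Pi_\mu$.

Let $\Omega$ be the set of $x\in\Z+\frac{N-1}2$ with $0<x<n/2$. If $\la$ is
self-conjugate and in the root lattice, the coordinates of $\la+\rho$ are the
numbers $\pm x$, for $x$ in an $a$-element subset $I_\la\subset\Omega$, together
with $0$ if $N$ is odd. Every $a$-element subset occurs, and $I_0$ consists of the
$a$ smallest elements. For nonzero $\phi\in\frac1n\Z/\Z$ put
$$
s_\phi(\ell)=\sgn\frac{\sin\pi\ell\phi}{\sin\pi\phi}.
$$
Then $s_\phi=s_{-\phi}$. The roots which are not fixed by conjugation contribute
to $\Pi_\la$ in equal pairs, so
\begin{equation}\label{selfconj}
\Pi_\la=\prod_{x\in I_\la}s_{2x/n},\qquad
nh_\la=\sum_{x\in I_\la}x^2-\sum_{x\in I_0}x^2 .
\end{equation}

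\begin{lemma}\label{galois}
Let $\B$ be a maximal extension of $SU(N)_k$ with $\mu_\B\in\Z$. Then:\par
(1) $n$ divides $2N(N^2-1)$;\par
(2) $\Pi_0$ is a character of $(\Z/2n)^\times$;\par
(3) if column $\nu$ of $Z$ is nonzero, then $\Pi_\nu\Pi_0$ is a character which is
trivial for $\ell\equiv1$ mod $8$, so it depends only on $\ell$ mod $8$.
\end{lemma}
\begin{proof}
Each $(S^\B_{0\tau})^2$ is rational, so the sign of $\sigma(S^\B_{0\tau})$ is a
character of $\sigma$. By the parity rule $\Pi_\nu$ is a character whenever column
$\nu$ is nonzero. This gives (2).

Let $t_\tau=e(h_\tau-c/24)$, and let $\hat\sigma$ be the Galois permutation of the
sectors of $\B$. It preserves $d_\tau$, by the same rationality, and
$\sigma^2(t_\tau)=t_{\hat\sigma\tau}$ by \cite{DLN}. So $\sigma^2$ fixes
$\sum_\tau d_\tau^2t_\tau=\sqrt{\mu_\B}\,t_0^{-2}$, and hence fixes $t_0^2$. A root
of unity fixed by all squares has order dividing $24$. Thus $2c\in\Z$, which is
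(1).

If $\ell\equiv1$ mod $8$, then $\sigma^2$ fixes the $48$-th root of unity $t_0$.
So $g=\hat\sigma0$ is an automorphism with trivial univalence. Its monodromy with
$\tau$ is $\sigma(d_\tau)/d_\tau=\pm1$, so $g^2$ is the vacuum. As $\B$ has no
simple current extension, $g$ is the vacuum. Hence $\sigma$ fixes every $d_\tau$,
and (3) follows from the parity rule.
\end{proof}

\subsection{Reduction modulo two}\label{modtwo}
Let $\F$ be an algebraic closure of $\F_2$ and let $p$ be an odd prime dividing
$n$. Let $Y\subset\Q/\Z$ be the set of $x/n$ with $x\in\Z+\frac{N-1}2$. Let $U$ be
the space of even functions $Y\to\F$ which vanish where $2\theta=0$. It has the
basis $\delta_{x/n}+\delta_{-x/n}$, $x\in\Omega$, so $\La^aU$ has a basis indexed
by the sets $I_\la$.

For $\theta\in Y$ let $E_\ell(\theta)=1$ if $2\theta\neq0$ and
$s_{2\theta}(\ell)=-1$, and let $E_\ell(\theta)=0$ otherwise. For a primitive
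$p$-th root of unity $\zeta\in\F$ define an operator $X=X^{\ell,\zeta}$ on $U$ by
\begin{equation}\label{X}
(Xf)(\theta)=\sum_{w\in\Z/p}\zeta^{-w^2}
\Big(\sum_{y\in\Z/p}\zeta^{2wy}E_\ell(\theta+y/p)\Big)f(\theta+w/p).
\end{equation}
Its matrix entry $X_{z'z}$ vanishes unless $z'/n\in\pm z/n+\frac1p\Z$.

\begin{proposition}\label{relation}
Let $\nu$ be a self-conjugate weight in the root lattice whose column in $Z$ is
zero. Then
\begin{equation}\label{rel}
\sum X_{z'z}Z_{0\la}=0\quad\text{in }\F,
\end{equation}
where the sum is over $z\in I_\nu$ and $z'\in\Omega\setminus I_\nu$, and
$I_\la=I_\nu\cup\{z'\}\setminus\{z\}$.
\end{proposition}
\begin{proof}
Consider matrices, indexed by weights, which commute with conjugation and have
entries in a ring of cyclotomic integers. Fix a prime over $2$. Restriction to the
self-conjugate weights, followed by reduction modulo this prime, is
multiplicative, because the other weights contribute to a matrix product in equal
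pairs. The matrix $Z$ is of this kind, since it commutes with $S^2$.

Let $P$ and $Q$ be the weight and root lattices, and let $G=P/nQ$ with the
quadratic form $q(\gamma)=(\gamma,\gamma)/2n$. Up to scalars, $S$ and $T$ are the
Fourier transform and multiplication by $e(q)$, acting on the functions on $G$
which are alternating under the Weyl group. Let $G_p$ be the $p$-part of $G$.
Choose $r$ prime to $p$ and divisible by a high power of every other prime
dividing $2|G|$, and let $r'$ be its inverse modulo $|G_p|$. Then $ST^rS^{-1}$ is
a nonzero multiple of
$$
M_{\la\mu}=\sum_w\sgn(w)K(\la+\rho-w(\mu+\rho)),
$$
where $K=e(-r'q)$ on $G_p$ and $K=0$ elsewhere.

Let $\la,\mu$ be self-conjugate, and let $w_0$ be the longest Weyl element. The
terms for $w$ and $w_0ww_0$ are equal. So modulo $2$ only the centralizer of $w_0$
contributes, and this is the group of signed permutations of $a$ coordinates. For
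such $w$ the argument of $K$ is a vector $\gamma$ with coordinates
$\pm x_1,\dots,\pm x_a$ (and $0$). Let $p^s$ be the exact power of $p$ in $n$. Then
$\gamma\in G_p$ if and only if $\gamma\in Q$ and $x_i/n=v_i/p^s$ with $v_i\in\Z$.
In that case $K(\gamma)=\prod\eta^{v_i^2}$, where $\eta$ is a primitive $p^s$-th
root of unity, and every such root arises from some $r$.

Thus the reduction of $M$ does not connect weights in $Q$ with weights outside
$Q$. Since permanents are determinants in characteristic $2$, its block on $Q$ is
$\La^a(u_s)$, where $(u_sf)(\theta)=\sum_v\eta^{v^2}f(\theta+v/p^s)$. The operator
$u_s$ is a Gaussian Fourier multiplier on $\Z/p^s$. Its $p^{s-1}$-th power is
therefore a nonzero multiple of
$$
(uf)(\theta)=\sum_{w\in\Z/p}\zeta^{w^2}f(\theta+w/p),
$$
and again every $\zeta$ arises. So the corresponding block $\bar Z$ of $Z$ modulo
$2$ commutes with $\La^a(u)$.

By the parity rule and (\ref{selfconj}), $\bar Z$ commutes with the derivation of
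$\La^aU$ induced by multiplication by $E_\ell$. Hence it commutes with the
derivation $D$ induced by $uE_\ell u^{-1}$. As $u^{-1}$ is obtained by replacing
$\zeta$ with $\zeta^{-1}$, we have $uE_\ell u^{-1}=X$. Finally
$(D\bar Z)_{0\nu}=0$, and $(\bar ZD)_{0\nu}$ is the left side of (\ref{rel}).
\end{proof}

\section{Holomorphic extensions of $SU(N)_k\times\L$}
\subsection{Existence}\label{existence}
Write $\lan m_1,\dots,m_t\ran$ for the rational quadratic form $\sum m_ix_i^2$. We
attach a form $q_{N,k}$ to each of the following pairs.
$$
\begin{array}{c|c||c|c}
(N,k)&q_{N,k}&(N,k)&q_{N,k}\\ \hline
(N,1)&\lan N\ran&(3,21)&\lan2\ran\\
(N,N)&\lan1\ran&(10,2)&\lan5\ran\\
(N,N\pm2)&\lan N(N\pm1)/2\ran&(8,4)&\lan2\ran\\
(2,10),(4,8)&\lan1\ran&(9,3)&\lan3,3\ran\\
(3,9)&\lan3,3,3\ran&(21,3)&\lan2,7\ran
\end{array}
$$

\begin{proposition}\label{exist}
Let $(N,k)$ be in the table, and let
$$
\A=SU(N)_k\times\prod_{i=1}^tSU(m_i)_1\times\prod_jSpin(s_j)_1 .
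$$
Then $[\A]=0$ if and only if the central charge of $\A$ is in $8\Z$ and
$q_{N,k}\oplus\lan m_1,\dots,m_t\ran$ is equivalent over $\Q$ to a sum of squares.
\end{proposition}
\begin{proof}
We use the conformal inclusions \cite{SW,BB}
\begin{gather*}
SU(N)_N\subset Spin(N^2-1)_1,\qquad SU(N)_{N\pm2}\subset SU(N(N\pm1)/2)_1,\\
SU(2)_{10}\subset Spin(5)_1,\qquad SU(4)_8\subset Spin(20)_1,\\
SU(3)_9\subset(E_6)_1,\qquad SU(3)_{21}\subset(E_7)_1,
\end{gather*}
and the level-rank inclusion, which gives
\begin{equation}\label{lr}
[SU(N)_k]+[SU(k)_N]=[SU(Nk)_1].
\end{equation}
We have $[(E_6)_1]=-[SU(3)_1]=3[SU(3)_1]$ and $[(E_7)_1]=-[SU(2)_1]$, and
$2[SU(2)_1]\in W_{Ising}$. So modulo $W_{Ising}$ the class $[\A]$ is that of a
lattice net $L=\bigoplus A_{m-1}$. Here $m$ runs, up to square factors, through
the entries of $q_{N,k}\oplus\lan m_1,\dots,m_t\ran$. Over $\Q$ the form
$A_{m-1}\oplus\lan m\ran$ is a sum of squares. By Witt cancellation it remains to
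show that $[L]\in W_{Ising}$ if and only if $L\otimes\Q$ is a sum of squares.

If $L\otimes\Q$ is a sum of $d$ squares, then $L$ and $D_d$ have a common
sublattice of finite index, so $[L]=[D_d]\in W_{Ising}$. Conversely let
$[L]\in W_{Ising}$. Its central charge is an integer, so $[L\oplus D_d]=0$ for some
$d$. Then $L\oplus D_d$ has an even unimodular overlattice. This overlattice and
$D_d$ are rationally sums of squares, hence so is $L$.
\end{proof}

\subsection{Pairs with the same parity}\label{pairs}
From here to the end of \S\ref{four} we assume that
\begin{equation}\label{standing}
2\le N\le k,\qquad k-N\notin\{0,2\},
\end{equation}
and that $\B$ is a maximal extension of $SU(N)_k$ with $\mu_\B\in\Z$. If $n$ is
not a power of $2$, then $p$ is the {\it smallest} odd prime dividing $n$.

Let $\Phi=2Y$. This is a coset of the subgroup of $\Q/\Z$ generated by $2/n$, and
we order it cyclically in steps of $2/n$. It contains the arc
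$$
\Phi_0=\{y/n:\ |y|<N,\ y\equiv N-1\bmod2\}.
$$
Put $n_0=n/2$ if $N$ is odd and $n$ is even, and $n_0=n$ otherwise. Then
$n_0\Phi=0$, and $\Phi$ contains all elements of order $n_0$.

The {\it conjugates} of an element of $\Q/\Z$ are the elements of the same order.
For order $o\ge3$ the largest value of $\|\cdot\|$ on them is
\begin{equation}\label{largest}
\frac12-\frac1{2o},\qquad\frac12-\frac1o,\qquad\frac12-\frac2o,
\end{equation}
for $o$ odd, $o\equiv0$ mod $4$ and $o\equiv2$ mod $4$ respectively. This is less
than $1/3$ only for $o=4,6,10$. As $p$ is smallest, we obtain:
\begin{itemize}
\item[($*$)] if $n\gamma=0$ and all conjugates of $\gamma\ne0$ have
$\|\cdot\|<1/p$, then $p=3$ and $\gamma$ has order $4$, $6$ or $10$.
\end{itemize}
We also use that an arc of $\Z/p$ which contains at least two points and omits at
least two is taken to an arc only by the multipliers $\pm1$.

\begin{lemma}\label{partner}
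Let $\phi_0\in\Phi_0$ and $\phi_1\in\Phi\setminus\Phi_0$ be nonzero, with
$\phi_1-\phi_0\in\frac1p\Z$. Assume that $F=s_{\phi_0}s_{\phi_1}$ is not a
function of $\ell$ mod $8$. Assume also that either $2p\phi_0\ne0$, or $p\ge5$,
$p\phi_0=0$ and $\phi_1=2\phi_0$. Then there are nonzero $\phi_2\ne\phi_3$ in
$\Phi$ with $\phi_3-\phi_2\in\frac1p\Z$ such that, with $y_i=n\phi_i$,
$$
s_{\phi_2}s_{\phi_3}=F,\qquad y_2^2-y_3^2\equiv y_1^2-y_0^2\bmod p,
$$
and $\{\|\phi_2\|,\|\phi_3\|\}\neq\{\|\phi_0\|,\|\phi_1\|\}$.
\end{lemma}
\begin{proof}
After a change of sign, $\phi_0=2\theta_0$ with $\theta_0=x_0/n$ and $x_0\in I_0$.
Choose $\theta_1\in\theta_0+\frac1p\Z$ with $2\theta_1=\phi_1$, and put
$x_1=n\|\theta_1\|$. Then $x_1\notin I_0$. Let
$I_\nu=I_0\cup\{x_1\}\setminus\{x_0\}$. Column $\nu$ of $Z$ is zero by
Lemma~\ref{galois}(3).

We claim that $X_{x_0x_1}\ne0$ for some $\ell$ and $\zeta$. Suppose that
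$2p\phi_0\neq0$, and take $\ell$ with $F(\ell)=-1$. Then $E_\ell$ is not constant
on $\theta_0+\frac1p\Z$, so one of its nontrivial Fourier coefficients is nonzero.
This coset does not contain $-\theta_1$, so the claim follows from (\ref{X}). In
the other case write $\theta_0=\xi+v/p$ with $2\xi=0$, and take $\ell\equiv2$ mod
$p$. Then $E_\ell(\xi+y/p)$ is the indicator of the arc $\cos(2\pi y/p)<0$. If
$\hat E$ is its Fourier transform, $X_{x_0x_1}$ is a root of unity times
$\hat E(2v)+\hat E(6v)$. The arc is not invariant under multiplication by $3$, so
this is nonzero for some $\zeta$.

The term $\la=0$ of (\ref{rel}) is therefore nonzero, and so is another term,
given by $z$ and $z'$. Put $\phi_2=2z/n$ and $\phi_3=\pm2z'/n$, with the sign for
which $z'/n$ and $\pm z/n$ differ by an element of $\frac1p\Z$. Since
$\Pi_\la=\Pi_0$ and $h_\la\in\Z$, the two equations follow from (\ref{selfconj}).

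Suppose that the two unordered pairs are equal. Put $x_0^*=n/2-x_0$. Neither $x_0$
nor $x_0^*$ is in $I_\nu$, so $\|\phi_2\|=\|\phi_1\|$. Hence $z=x_1$ and
$z'\in\{x_0,x_0^*\}$. The first choice gives $\la=0$. The second gives
$X_{z'z}=0$, because $p\phi_0\ne1/2$. This is a contradiction.
\end{proof}

Say that a coset of $\frac1p\Z/\Z$ in $\Phi$ is {\it split} if it meets both
$\Phi_0$ and its complement.

\begin{lemma}\label{square}
If $p^2\mid n$ and $n_0\neq9,18$, then the coset of an element of order $n_0$ is
not split.
\end{lemma}
\begin{proof}
Otherwise choose $\phi_0\in\Phi_0$ and $\phi_1\notin\Phi_0$ in the coset, with real
representatives $\phi_1=\phi_0+2w/p$. Both have order $n_0$. Multiplication of
$\ell$ by the elements congruent to $1$ modulo $2n/p$ moves $\ell\phi_0$ through
all $\ell\phi_0+i/p$, and does not change $2\ell w/p$ modulo $2$. On this orbit
$F$ is, up to a fixed sign,
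$$
i\longmapsto(-1)^{\lf\ell\phi_0+i/p\rf+\lf\ell\phi_1+i/p\rf},\qquad i\in\Z/p .
$$
This function changes sign at exactly two places, namely $-\lf p\ell\phi_0\rf$ and
$-\lf p\ell\phi_1\rf$. So Lemma~\ref{partner} applies.

Under the same multiplication $\ell\phi_2$ moves by $\kappa i/p$, where
$\kappa=y_2/y_0$ mod $p$. As $F$ is not constant on the orbit, $\kappa\ne0$. If
$p\ge5$, take $\ell w\equiv1$ mod $p$. One level set is then an arc of two points,
so $\kappa=\pm1$. This also holds for $p=3$. Changing the sign of $\phi_2,\phi_3$
we may assume $\kappa=1$, and then
$$
\{\lf p\ell\phi_0\rf,\lf p\ell\phi_1\rf\}=\{\lf p\ell\phi_2\rf,\lf p\ell\phi_3\rf\}
\quad\text{in }\Z/p
$$
for all $\ell$. After exchanging $\phi_2$ and $\phi_3$ if necessary, we get
$\phi_3-\phi_2=\phi_1-\phi_0$ and
\begin{equation}\label{samecell}
\lf p\ell\phi_0\rf\equiv\lf p\ell\phi_2\rf\bmod p\quad\text{for all }\ell.
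\end{equation}
By Lemma~\ref{partner}, $\gamma=\phi_2-\phi_0$ is nonzero. By ($*$), $p=3$ and
$\gamma$ has order $4$, $6$ or $10$.

If the order is $4$ or $10$, choose $\ell$ with $\|\ell\gamma\|\ge1/4$, and vary
$\ell$ modulo the $3$-part of $n$ only. By (\ref{samecell}), $\ell\phi_0$ stays in
an interval of length $1/12$ modulo $1/3$. But two of its values differ by $1/9$,
a contradiction.

If the order is $6$, then (\ref{samecell}) says that the half of the circle
containing $3\ell\phi_0$ is determined by $\ell$ mod $3$. With $o=n_0/3$, all units
modulo $o$ in $(0,o/2)$ are then congruent to $1$ modulo $3$. Here $3\mid o$ and
$o>6$. So one of $2$, $o/2-1$, $o/2-4$ is a unit in this interval, and all three
are congruent to $2$ modulo $3$. This is again a contradiction.
\end{proof}

For $A\in[0,1)$ and an integer $u$ with $|u|<p/2$ put
$$
C(A,u)=\{j\in\{1,\dots,p\}:\ \lf A+2uj/p\rf\ne\lf A+2u(j-1)/p\rf\}.
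$$
This set has $2|u|$ elements. It records the sign changes of the $p$-periodic
sequence $(-1)^{\lf A+2uj/p\rf}$. If $pA\notin\Z$ and $m=\lf pA\rf$, then
\begin{equation}\label{C}
C(A,1)=\Big\{\Big\lceil\frac{p-m}2\Big\rceil,\Big\lceil\frac{2p-m}2\Big\rceil\Big\},
\quad\text{with sum }\frac{3p+1}2-m .
\end{equation}

\begin{lemma}\label{simple}
Suppose that $p^2\nmid n$. Let $\alpha\in\Phi$ have order $d\ge3$ prime to $p$,
with $d\ne4,10$ if $p=3$. Then the coset of $\alpha$ is not split.
\end{lemma}
\begin{proof}
Otherwise we can take $\{\phi_0,\phi_1\}=\{\alpha,\alpha+2v/p\}$ with
$\phi_0\in\Phi_0$ and $\phi_1\notin\Phi_0$. Let $A\in(0,1)$ represent
$\ell\alpha$, and put $m=\lf pA\rf$ and $j=\ell v$. The residues of $\ell$ modulo
$2n/p$ and modulo $p$ are independent. The first determines $A$ and the second
determines $j\in(\Z/p)^\times$. Up to a fixed sign, $F=(-1)^{\lf A+2j/p\rf}$.

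Taking $\ell\equiv p^i$ modulo $2n/p$, we see that the values of $m$ give the
digits of $\alpha$ in base $p$. In particular $m$ is not always $(p-1)/2$, since
$\alpha\ne1/2$. Now $F$ is independent of $j\neq0$ only when $C(A,1)=\{1,p\}$,
that is, when $p=3$ and $m=1$. So Lemma~\ref{partner} applies. Write
$$
\{\phi_2,\phi_3\}=\{\alpha'+2uv/p,\ \alpha'+2wv/p\},
$$
with $\alpha'$ of order prime to $p$, with $u^2-w^2\equiv\pm1$ mod $p$, and with
$|w|<|u|<p/2$. Let $A'\in[0,1)$ represent $\ell\alpha'$. The equation
$s_{\phi_2}s_{\phi_3}=F$ says that
$$
(-1)^{\lf A'+2uj/p\rf+\lf A'+2wj/p\rf}=\epsilon\,(-1)^{\lf A+2j/p\rf}
\qquad(j\ne0),
$$
with a sign $\epsilon$ independent of $\ell$. Both powers of $-1$ equal $1$ at
$j=0$. Hence
\begin{equation}\label{symdiff}
C(A',u)\,\triangle\,C(A',w)=
\begin{cases}C(A,1)&\text{if }\epsilon=1,\\
C(A,1)\,\triangle\,\{1,p\}&\text{if }\epsilon=-1.\end{cases}
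\end{equation}
Counting elements, we find that $|u|-|w|$ is $1$ or $2$.

Suppose that $|u|-|w|=1$. Then $2|w|+1\equiv\pm1$, so $w=0$, and after a change of
sign $u=1$. Put $m'=\lf pA'\rf$. If $\epsilon=1$, then $m=m'$ for all $\ell$ by
(\ref{C}). So $\alpha'=\alpha$, contrary to Lemma~\ref{partner}. If
$\epsilon=-1$, the sums in (\ref{C}) differ by $p-1$, so $m\in\{0,p-1\}$ for all
$\ell$. This contradicts ($*$).

Suppose that $|u|-|w|=2$. Then $p\ge5$, so $3\nmid n$, and $4(|w|+1)=p\pm1$. Both
sides of (\ref{symdiff}) have four elements. Therefore $1$ and $p$ lie in
$C(A',u)$, but not in $C(A',w)$ or $C(A,1)$. For $p=5$ the last condition forces
$m=2$. For $p\ge7$ the first two give
$$
\|A'\|\ge\max\Big(1-\frac{2|u|}p,\ \frac{2|w|}p\Big)=\frac{p-3}{2p}\ge\frac27
$$
for all $\ell$, so $\alpha'=1/2$. Then the left side of (\ref{symdiff}) is
invariant under $j\mapsto p+1-j$, and the sum in (\ref{C}) is $p+1$. In both cases
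$m=(p-1)/2$ for all $\ell$, which we have excluded.
\end{proof}

\begin{lemma}\label{fourp}
$(N,k)\ne(p,3p)$ for $p\ge17$.
\end{lemma}
\begin{proof}
Otherwise take $\phi_0\in\frac1p\Z$ between $1/8$ and $1/4$. Then
$\phi_0\in\Phi_0$ and $\phi_1=2\phi_0\notin\Phi_0$. Write $\phi_0=2v/p$ and
$j=\ell v$. Up to a fixed sign $F=\sgn\cos(2\pi j/p)$, so Lemma~\ref{partner}
applies. As in the last proof we obtain (\ref{symdiff}), now with $A=1/2$,
$A'\in\{0,1/2\}$ and $u^2-w^2\equiv\pm3$.

If $|u|-|w|=1$, then $|u|=2$ and $|w|=1$. For $A'=0$ this is the original pair.
For $A'=1/2$ it would make $\sgn\cos(4\pi j/p)$ constant on $j\ne0$, which is
false.

If $|u|-|w|=2$, then $4(|w|+1)=p\pm3$ and $C(A',w)\subset C(A',u)$, and
$1,p\in C(A',u)$. The last fact forces $A'=1/2$. Since
$p-7\le4|w|<p<4|u|\le p+7$ and $p>14$, we find that $2\in C(1/2,w)$ and
$2\notin C(1/2,u)$. This is a contradiction.
\end{proof}

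\subsection{Reduction to four cases}
\subsubsection{Powers of two}
The next lemma adapts Weber's classical argument on the signs of cyclotomic units.

\begin{lemma}\label{two}
$n$ is not a power of $2$.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{galois}(1) and (\ref{standing}) give $N=n/4\pm1$ and
$n\ge16$. Let $f(\theta)\in\F_2$ be $1$ if $\sin2\pi\theta<0$ and $0$ otherwise.
The function $\sgn\sin(\pi\ell/4)$ is a character. So by Lemma~\ref{galois}(2),
$$
g(\ell)=\sum_{0<x<n/8}f(\ell x/n)
$$
is a homomorphism on the group $\Gamma$ of residues $\ell\equiv1$ mod $4$ modulo
$n$. This group is cyclic of order $n/4$, generated by $5$. Its group algebra is
$\F_2[\Delta]/(\Delta^{n/4})$ with $\Delta=1+[5]$, and it acts on functions by
translation. We have $\Delta^2g=0$.

Now $\Delta^{n/8}=1+[1+n/2]$, and $\Delta^{n/16}=1+[\ell']$ with
$\ell'\equiv1+n/4$ mod $n/2$. So $\Delta^{n/16}$ sends each term of $g$ with $x$
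even to a constant. Up to a constant, the terms with $x$ odd add up to $Rf_1$,
where $f_1(\ell)=f(\ell/n)$ and $R$ is the sum of the $[w]$ with $w\in\Gamma$,
$|w|<n/8$. The element $\Delta^{n/8}\Delta^{n/16}R$ is the sum of all group
elements, which is $\Delta^{n/4-1}$. Hence $R$ is a unit times $\Delta^{n/16-1}$.
Since $\Delta^{n/8}f_1=1$, we get $\Delta^{n/16+1}g=1$, a contradiction.
\end{proof}

\subsubsection{The other values of $n$}
\begin{proposition}\label{reduce}
$(N,k)$ is one of $(2,10)$, $(3,9)$, $(4,8)$, $(3,21)$, or one of $(5,19)$,
$(7,17)$, $(9,15)$, $(10,20)$.
\end{proposition}
\begin{proof}
Suppose first that $n_0\notin\{p,2p,9,18,12,30\}$. One of $1/n$, $2/n$ is an
element of $\Phi_0$ of order $n_0$. There is also an element of order $n_0$
outside $\Phi_0$. For odd $n$ take the other one of $1/n$, $2/n$. For even $n$
take the element (\ref{largest}) with $o=n_0$. By (\ref{standing}) it exceeds
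$(N-1)/n$, unless $N$ is odd, $n_0\equiv2$ mod $4$ and $k-N=6$. In that case
Lemma~\ref{galois}(1) gives $N+3\mid24$, so $n_0=6$, which is excluded.

The cosets of these two elements interlace in $\Phi$, and $\Phi_0$ is an arc. So
one of them is split. If $p^2\mid n$ this contradicts Lemma~\ref{square}.
Otherwise the coset contains an element of order $n_0/p$, which contradicts
Lemma~\ref{simple}.

We go through the remaining $n_0$ with Lemma~\ref{galois}(1) and (\ref{standing}).

Let $n_0\in\{o,2o\}$ with $o=p$ or $o=9$. Then $N\equiv0,\pm1$ mod $o$, which
leaves only $(N,k)=(o,3o)$. By Lemma~\ref{fourp}, $o\le13$.

If $n_0=12$, then either $n=12$ and $N=2,4$, or $n=24$ and $N=3,5,7,9$.

Let $n_0=30$, so that $N\equiv0,\pm1$ mod $5$. If $n=60$, then $N$ is odd and
$5\le N\le25$. So $1/15\in\Phi_0$ and $7/15\notin\Phi_0$. Their cosets contain
elements of order $5$, and one of them is split, contrary to Lemma~\ref{simple}.
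Thus $n=30$ and $N=4,6,10$.

Seven of these pairs are not in the statement. By Lemma~\ref{galois}(2), the sum
of $\lf\ell y/n\rf$ over $0<y<N$, $y\equiv N-1$ mod $2$, must be even when $\ell$
is a square. It is odd in all seven cases:
$$
\begin{array}{c|ccccccc}
(N,k)&(5,15)&(7,21)&(9,27)&(11,33)&(13,39)&(4,26)&(6,24)\\ \hline
\ell&49&25&49&25&25&49&49\\
\text{sum}&13&9&25&15&15&5&13
\end{array}
$$
\end{proof}

\subsection{The four remaining cases}\label{four}
By Table 2.1 of \cite{G}, $SU(5)_k$ has extensions other than simple current
extensions only for $k=3,5,7$. At level $19$ no nontrivial simple current has
integer conformal dimension, so $\B=SU(5)_{19}$. The adjoint sector has dimension
$\sin(\pi/6)\sin(\pi/4)/\sin^2(\pi/24)$, whose square lies strictly between $430$
and $431$. So $\mu_\B\notin\Z$, and $(5,19)$ does not occur.

\subsubsection{A forced sector}
\begin{lemma}\label{forced}
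For $(N,k)=(7,17)$, $(9,15)$, $(10,20)$ the spectrum of $\B$ contains the weight
$\la$ with
$$
I_\la=\{2,3,7\},\qquad\{2,3,4,7\},\qquad\tfrac12\{1,3,5,9,13\}
$$
respectively. Its conformal dimension is $2$, $2$, $1$ respectively.
\end{lemma}
\begin{proof}
Here $p=3$. Take $\ell=17$ if $n=24$, and $\ell=97$ if $n=30$. Then
$\ell\equiv1$ mod $8$. The classes of $\Omega$ under
$x\mapsto\pm x+n/3$ on which $E_\ell(x/n)$ is not constant are
$\{a_0,a_1,a_2\}$ and $\{b_0,b_1,b_2\}$, where
$$
(a_0,a_1,a_2;\,b_0,b_1,b_2)=(3,5,11;\,9,1,7)\quad\text{or}\quad
\tfrac12(3,23,17;\,27,7,13)
$$
for $n=24$ and $n=30$ respectively. On these six points $E_\ell$ takes one value
at $a_0,b_0$ and the other value at the remaining four. By (\ref{X}), an
off-diagonal entry of $X$ is nonzero exactly when both indices lie in the same one
of these two classes.

The set $I_0$ meets these classes in $a_0$ and $b_1$. Let $[a_i,b_j]$ be the
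weight obtained by replacing these two elements with $a_i$ and $b_j$. For $j=1,2$
the weight $\nu=[a_1,b_j]$ has $\Pi_\nu(\ell)\ne\Pi_0(\ell)$, so its column in $Z$
is zero. By the parity rule, the only weights which can contribute to (\ref{rel})
are $[a_0,b_j]$ and $[a_1,b_0]$. Their multiplicities are therefore both odd or
both even. As $[a_0,b_1]$ is the vacuum, $[a_0,b_2]$ has odd multiplicity.
\end{proof}

The extension $\B$ corresponds to a unitary vertex operator algebra $V$ which
extends the affine one and has the same spectrum \cite{CGGH}. None of the three
pairs occurs in the classification of conformal inclusions \cite{SW,BB}. So
$V_1=\mathfrak g=\mathfrak{sl}_N$, and $(10,20)$ does not occur.

\subsubsection{Fields of weight two}
Let $(N,k)$ be $(7,17)$ or $(9,15)$. The representation $\la$ of
Lemma~\ref{forced} is of real type. So there is a copy $W\subset V_2$ of it which
consists of affine primary vectors and is invariant under the PCT operator. We use
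the invariant bilinear form to identify $W\otimes W$ with ${\rm End}(W)$.

\begin{lemma}\label{norm}
Let $\Xi=\sum a_i\otimes b_i\in W\otimes W$ be antisymmetric, and an eigenvector
with eigenvalue $t$ of $\sum J^r\otimes J^r$, where $J^r$ is an orthonormal basis
of $\mathfrak g$. Suppose that $\sum Y(a_i,z)b_i$ has no pole. Then its
coefficient $v$ of $z$ satisfies $\|v\|^2=(4-2t/k)\|\Xi\|^2$.
\end{lemma}
\begin{proof}
Write $\sum Y(a_i,z)b_i=\sum_{j\ge0}v_jz^j$. The series $\sum\|v_j\|^2z^j$ is a
four-point function of primary fields of weight two, at the points $0,z,1,\infty$.
It is rational, and its only finite pole is at $z=1$. So it equals $P(y)/y^4$,
where $y=1-z$ and $P$ is a polynomial. The two most singular terms come from $V_0$
and $V_1=\mathfrak g$, which gives $P(y)=\|\Xi\|^2(1-ty/k+\cdots)$. M\"obius
covariance and antisymmetry give $P(y)=-y^4P(1/y)$. Hence
$$
P(y)=\|\Xi\|^2\Big(1-y^4-\frac tk(y-y^3)\Big),
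$$
and we take the coefficient of $z$.
\end{proof}

\begin{proposition}\label{last}
The pairs $(7,17)$ and $(9,15)$ do not occur.
\end{proposition}
\begin{proof}
Let $m$ be the partition $(3,2)$ for $N=7$, and $(2,2,1)$ for $N=9$. Let $\mu$ be
the weight $(m,0,\dots,0,-m^{\rm rev})$. Then $I_\mu=\{1,4,6\}$ and $24h_\mu=39$,
or $I_\mu=\{1,3,5,6\}$ and $24h_\mu=41$. Let $E=(E_{ij})$ be the upper right
$a\times a$ block of root vectors of $\mathfrak g$; these commute. Let $R$ be the
product of corner minors of $E$ whose sizes are the column lengths of $m$. It has
degree $5$, and it is a highest weight vector of weight $\mu$. Let $\Xi$ be the
operator $R(E)$ on $W$. It is antisymmetric, and its eigenvalue is
$t=24h_\mu-96$.

We check that there is no pole. A pole would give a highest weight vector of
weight $\mu$ in $V_j$ for some $j\le3$. It cannot lie in the vacuum module, since
$\mu$ does not occur in $\mathfrak g^{\otimes i}$ for $i\le3$. As $h_\mu\notin\Z$,
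the spectrum must contain a weight $\la'=\mu+e_i-e_j$ with $h_{\la'}=2$. The
$i$-th and $j$-th coordinates of $\mu+\rho$ then differ by $47-24h_\mu$, which is
$8$ or $6$. The only dominant solution has $I_{\la'}=\{1,5,6\}$, respectively
$\{1,4,5,6\}$. It violates the parity rule at $\ell=17$. So Lemma~\ref{norm}
applies.

Let $\omega\in V_5$ be obtained by applying $R$, in the modes $(E_{ij})_{-1}$, to
the vacuum. Move the adjoint modes through $Y(a_i,z)$. As $a_i$ and $b_i$ are
primary, we get $|\lan\omega,v\ran|=\tr_W(R^*R)=\|\Xi\|^2$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{ineq}
\frac{\tr_W(R^*R)}{\|\omega\|^2}\le4-\frac{2t}k=
\begin{cases}182/17&\text{if }N=7,\\ 34/3&\text{if }N=9.\end{cases}
\end{equation}

We compute the left side. The polynomials in $E$ form a multiplicity free module
for $GL_a\times GL_a$, and the reproducing kernel of the component of type $m$ is
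a multiple of the Schur function $s_m$ (cf.\ \cite{FK}). Let $B$ be a linear
combination of the $E_{ij}$, with squared singular values $x_1,\dots,x_a$. The
left side of (\ref{ineq}) is then the ratio of the coefficients of $s_m(x)$ in
$$
\tr_W(e^{B^*}e^B)\qquad\text{and}\qquad
\|e^{B_{-1}}{\bf 1}\|^2=\prod_i(1+x_i)^k .
$$
The second coefficient is $s_{m^T}(1^k)$. It equals $52020$ for $N=7$ and $35700$
for $N=9$.

The first function is the character of $\la$ at the eigenvalues $1$ and
$e^{\pm i\psi_i}$, where $2\cos\psi_i=2+x_i$. The Weyl numerator factors into a
sine determinant and a cosine determinant. With $2\cos\psi=2+x$ we have
$$
\frac{\sin r\psi}{\sin\psi}=\sum_j\binom{r+j}{2j+1}x^j,\qquad
\frac{1-\cos r\psi}{1-\cos\psi}=\sum_j\frac r{j+1}\binom{r+j}{2j+1}x^j .
$$
So the character is $(\sum c_\kappa s_\kappa)(\sum c'_\kappa s_\kappa)$, where
$$
c_\kappa=\det\binom{r+j}{2j+1},\qquad c'_\kappa=c_\kappa\frac{\prod r}{\prod(j+1)} .
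$$
Here $r$ runs over $I_\la$ and $j$ over the numbers $\kappa_i+a-i$, both in
increasing order. The coefficients vanish if $\kappa_2\ge2$. Those we need are:
$$
\begin{array}{c|cccccc}
N=7&(1)&(2)&(1,1)&(2,1)&(3)&(3,1)\\ \hline
c_\kappa&600&275&240&110&60&24\\
c'_\kappa&3150&1155&840&308&210&56\\[4pt]
N=9&(1)&(2)&(1,1)&(2,1)&(1,1,1)&(2,1,1)\\ \hline
c_\kappa&770&168&275&60&110&24\\
c'_\kappa&4312&784&1155&210&308&56
\end{array}
$$
By Pieri's rule, the coefficient of $s_m$ is the sum of
$c_\kappa c'_{\tilde\kappa}+c'_\kappa c_{\tilde\kappa}$ over four pairs
$\{\kappa,\tilde\kappa\}$. For $N=7$ they are $\{(1),(3,1)\}$, $\{(2),(3)\}$,
$\{(2),(2,1)\}$, $\{(1,1),(2,1)\}$, and the sum is
$$
109200+127050+211750+166320=614320 .
$$
For $N=9$ they are $\{(1),(2,1,1)\}$, $\{(2),(2,1)\}$, $\{(1,1),(2,1)\}$,
$\{(1,1),(1,1,1)\}$, and the sum is
$$
146608+82320+127050+211750=567728 .
$$
So the left side of (\ref{ineq}) exceeds $11$ for $N=7$, and exceeds $15$ for
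$N=9$. Both cases are impossible.
\end{proof}

\begin{remark}
The normalizations in (\ref{ineq}) can be checked on the simple current extension
of $SU(2)_8$, with $W$ of spin $4$ and $m=(5)$. There $v$ lies in the vacuum
module, so equality must hold. Indeed $\binom{14}{11}/\binom85=13/2=4+20/8$.
\end{remark}

\subsection{The main Theorem}
\begin{theorem}\label{main}
Let $N\ge2$ and $k\ge1$. The following are equivalent:\par
(1) $SU(N)_k\times\L$ has a holomorphic extension for some product $\L$ of nets
$SU(m)_1$ and $Spin(s)_1$;\par
(2) $SU(N)_k\times\L$ has a holomorphic extension for some completely rational net
$\L$ with $\mu_\L\in\Z$;\par
(3) $SU(N)_k$ has an extension with integer $\mu$-index;\par
(4) $k\in\{1,N-2,N,N+2\}$, or $\{N,k\}$ is one of $\{2,10\}$, $\{3,9\}$,
$\{4,8\}$, $\{3,21\}$.\par
When they hold, the net
$$
\A=SU(N)_k\times\prod_{i=1}^tSU(m_i)_1\times\prod_jSpin(s_j)_1
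$$
has a holomorphic extension if and only if its central charge is in $8\Z$ and the
form $q_{N,k}\oplus\lan m_1,\dots,m_t\ran$ of \S\ref{existence} is rationally a
sum of squares. In that case every extension of $\A$ is contained in a holomorphic
conformal net.
\end{theorem}
\begin{proof}
Clearly (1) implies (2). By \S\ref{witt}, (2) implies that $[SU(N)_k]$ is
integral, and this is equivalent to (3).

Assume (3), and let $k\ge2$. By (\ref{lr}), integrality is symmetric in $N$ and
$k$, so we may assume $N\le k$. If $k-N\notin\{0,2\}$, then Prop.~\ref{reduce}
leaves eight pairs, and \S\ref{four} excludes the last four. This proves (4).

The statements about $\A$ follow from Prop.~\ref{exist} and \S\ref{witt}. Assume
(4). Four copies of any positive definite rational form are equivalent to a sum of
squares, so the $m_i$ can be chosen to satisfy the condition on the form. The
central charge is then in $\frac12\Z$, and a factor $Spin(s)_1$ brings it into
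$8\Z$. This proves (1).
\end{proof}

For the three nets (\ref{three}) the forms are $\lan5,5\ran$, $\lan3,3,3,3\ran$
and $\lan2,2,2,2\ran$. So each mirror extension used in \cite{X}, multiplied by
its level one factors, lies in a holomorphic net of central charge $24$, as was
shown there. An example with the fourth mirror extension is
$$
SU(21)_3\times SU(7)_1^3\times SU(2)_1\times Spin(12)_1,
$$
which has central charge $80$. Condition (2) also covers all lattice nets and
their completely rational orbifolds by finite groups, so these give no further
pairs $(N,k)$.

\subsection{A conjecture}
Th.~\ref{main} concerns one factor of higher level, with a complement of integer
$\mu$-index. It does not treat products of several factors of higher level. The
simplest open case of these is a tensor power. The class $[SU(2)_6]$ has finite
order \cite{DNO} but is not integral, so the list must grow, and we expect it to
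grow only by this example.

\begin{conjecture}
Some tensor power of $SU(N)_k$ has a holomorphic extension if and only if $(N,k)$
is as in (4) of Th.~\ref{main}, or $\{N,k\}=\{2,6\}$.
\end{conjecture}

Our proof does not give this. The arguments of Lemma~\ref{two} and of the table in
Prop.~\ref{reduce} use signs, and these become trivial on a tensor square.

\end{document}
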